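# Vanishing Relative Regret in the Sequential Assignment Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker has $n$ positions located at independent draws from a distribution $\mu$ on $[0,1]^d$. Then $n$ candidates, also drawn from $\mu$, arrive one at a time. Each must at once be given a vacant position, at a cost equal to the distance. Online policies are known to come within a constant factor of the offline optimum. We prove that in dimensions one and two the best factor is $1+o(1)$ for every $\mu$, and that in higher dimensions it stays bounded away from one whenever $\mu$ has a nonzero absolutely continuous part. For such $\mu$ we also estimate the optimal regret. It has order $n^{1/6}$ on the line, order $\sqrt n$ up to a factor $\log\log n$ in the plane, and order $n^{1-1/d}$ when $d\ge3$. The upper bounds are uniform over all distributions. On the line the optimal order is attained by a Budget-Ratio policy, and the policy behind the planar bound does not need to know $\mu$.

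**Key words:** sequential assignment, multi-secretary problem, spatial matching, regret, adaptive online policy.

## 1. Introduction

In the multi-secretary problem, a decision maker meets $n$ candidates in turn and decides on the spot which of them will fill $k$ identical positions. Derman, Lieberman and Ross (1972) dropped the assumption that the positions are identical. In their sequential assignment problem, the payoff depends on which candidate goes to which position. We study the version in which:

- positions and candidates are independent points with a common distribution on $[0,1]^d$;
- there are $n$ of each, and all positions are visible at the start; and
- the decision maker minimizes the expected total distance between the candidates and their positions.

This is the dynamic spatial matching model of Kanoria (2022), used to study vehicle dispatch and order fulfillment. If one instead places $k$ positions at $1$ and $n-k$ positions at $0$, the cost is $k$, plus the sum of all candidate values, minus twice the sum of the values sent to $1$. The multi-secretary problem is therefore the assignment problem with two sites.

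The regret of a policy is its expected excess cost over the offline optimum, which sees all candidates in advance. Arlotto and Gurvich (2019) discovered that the regret can be much smaller than the fluctuations of the input: for the multi-secretary problem with finite support, it is bounded. They asked what happens when the distribution is continuous or unknown. Their theorem has been extended to networks (Bumpensanti and Wang 2020, Vera and Banerjee 2021), and sharp rates are known for several classes of continuous distributions (Besbes et al. 2024, Bray 2025, Zhang 2026). These results concern a fixed number of resources with large budgets.

Our problem has $n$ resources, each with a budget of one. Here the known guarantees lose a constant factor. Such guarantees were proved for trees by Gupta et al. (2019), for uniform points in the cube by Kanoria (2022), and for the greedy policy on the line by Balkanski et al. (2023). They were recently extended to all metric spaces and to unknown distributions (Fakcharoenphol et al. 2026, Fan and Kang 2026, Harada 2026; a ratio of 11 is obtained in arXiv:2612.12210). The additive bounds of Chen et al. (2023) and Yang and Yu (2026) have the same order as the offline cost itself.

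We show that on the line and in the plane *no constant factor is lost, whatever the distribution*, and that this fails from dimension three onward. For a distribution with a density, our results are as follows.

| Dimension | Offline cost, and previous regret bound | Optimal regret |
|---|---|---|
| $d=1$ | $\sqrt n$ | $\Theta(n^{1/6})$ |
| $d=2$ | $\sqrt{n\log n}$ | $\Omega(\sqrt n)$ and $O(\sqrt n\log\log n)$ |
| $d\ge3$ | $n^{1-1/d}$ | $\Theta(n^{1-1/d})$ |

The upper bounds come from explicit policies. In low dimensions, most of the offline cost is spent correcting imbalances between large regions. An online policy can match locally while these imbalances are being revealed, and correct them once they are almost known. On the line it can do better, by making each local match in the direction that the final correction will probably require. A comparison of remaining budget with remaining time gives that direction.

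Several ingredients come from earlier work. The budget ratio and the analysis of its drift are due to Arlotto and Gurvich (2019). Our count of mistakes on the line is a form of the compensated coupling of Vera and Banerjee (2021). A late re-optimization was used by Reiman and Wang (2008) to beat $\sqrt n$ with finitely many resources. Akbarpour et al. (2022) describe gaps between vacant positions by a random walk, and ordering planar points along a space-filling curve goes back to Platzman and Bartholdi (1989). The final phase of our planar policy is a variant of the policies of Gupta et al. (2019) and Chen et al. (2023). It uses past arrivals as samples, with the exchangeability argument of Kesselheim et al. (2013); see also Harada (2026).

**Notation.** We write $[n]=\{1,\dots,n\}$ and $(x)_+=\max\{x,0\}$. The positive constants $C,c$ depend at most on $d$, while $C_\mu,c_\mu$ may also depend on $\mu$. Their values can differ between occurrences. A distribution is *nonsingular* if its absolutely continuous part is nonzero, and *singular* otherwise.

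## 2. The sequential assignment problem

Let $Y_1,\dots,Y_n,X_1,\dots,X_n$ be independent with distribution $\mu$ on $[0,1]^d$. A feasible online policy $\pi$ produces a permutation of $[n]$ in which $\pi(t)$ depends only on the positions $Y_1,\dots,Y_n$, the candidates $X_1,\dots,X_t$, and independent randomization. The expected offline cost is
$$V_n=\mathbb E\Big[\min_\sigma\sum_{t\in[n]}|X_t-Y_{\sigma(t)}|\Big],\qquad V_0=0,$$
where the minimum is over permutations. The regret of $\pi$ and the optimal regret are
$$\operatorname{Reg}^\pi(n)=\mathbb E\Big[\sum_{t\in[n]}|X_t-Y_{\pi(t)}|\Big]-V_n,\qquad \operatorname{Reg}^*(n)=\inf_\pi\operatorname{Reg}^\pi(n).$$
The next theorem collects the main results.

**Theorem 1 (The regret of online assignment).** *Let $\mu$ be any distribution on $[0,1]^d$.*

*(i) For all $n\ge16$,*
$$\operatorname{Reg}^*(n)\le\begin{cases}Cn^{1/6}&\text{if }d=1,\\ C\sqrt n\,\log\log n&\text{if }d=2,\\ Cn^{1-1/d}&\text{if }d\ge3.\end{cases}$$

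*(ii) If $\mu$ is nonsingular, then for all large $n$,*
$$\operatorname{Reg}^*(n)\ge\begin{cases}c_\mu n^{1/6}&\text{if }d=1,\\ c_\mu n^{1-1/d}&\text{if }d\ge2.\end{cases}$$

*(iii) If $d\le2$ and $\mu$ is not a point mass, then $\operatorname{Reg}^*(n)/V_n\to0$. If $d\ge3$ and $\mu$ is nonsingular, then $\liminf_n\operatorname{Reg}^*(n)/V_n>0$.*

The upper bounds for $d\ge3$, $d=1$ and $d=2$ are proved in Sections 3, 4 and 5, respectively. The lower bounds are proved in Section 6.

**Remark 1 (Other placements of the positions).** If the positions are drawn from a fixed distribution other than $\mu$, the offline cost grows linearly, and Proposition 2 below gives vanishing relative regret in every dimension. Equal distributions are thus the difficult case for part (iii).

The uniform bound $n^{1/6}$ does use that the positions follow $\mu$. With two sites, Kleinberg's example gives distributions, depending on $n$, with regret of order $\sqrt n$ (Arlotto and Gurvich 2019, Lemma 1).

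## 3. The offline problem

For a finitely supported signed measure $Z$ of total mass zero, define the norm
$$\|Z\|=\max\Big\{\int f\,dZ:\ f:\mathbb R^d\to\mathbb R\text{ is 1-Lipschitz}\Big\}.$$
We identify multisets with their counting measures. By linear programming duality, if $A$ and $B$ have the same size, then $\|A-B\|$ is the cost of a cheapest perfect matching between them. Hence $V_n=\mathbb E\|\sum_{i\in[n]}(\delta_{X_i}-\delta_{Y_i})\|$.

Jensen's inequality, the triangle inequality, and averaging over the omission of one pair give
$$V_n\le V_{n+1}\le V_n+\sqrt d,\qquad \frac{V_{n+1}}{n+1}\le\frac{V_n}{n}.\tag{1}$$
If $\mu$ is not a point mass, then taking $\pm f$ to be a coordinate and using the central limit theorem gives $V_n\ge c_\mu\sqrt n$.

We use two classical estimates. For every $\mu$ on $[0,1]^d$ (Bobkov and Ledoux 2021),
$$V_n\le C\sqrt n\ \ (d=1),\qquad V_n\le C\sqrt{n\log 2n}\ \ (d=2),\qquad V_n\le Cn^{1-1/d}\ \ (d\ge3).\tag{2}$$
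For the uniform distribution on the square, $V_n\ge c\sqrt{n\log n}$ (Ajtai et al. 1984).

The following lemma supplies what we need for other planar distributions. The proofs of all lemmas are in the appendix.

**Lemma 1 (Offline cost in the plane).** *Let $d=2$.*

*(a) If $\mu$ is nonsingular, then $V_n\ge c_\mu\sqrt{n\log n}$ for all large $n$.*

*(b) For every $\mu$ and $n$, we have $\sum_{j\in[n]}V_j/j\le9V_n+C\sqrt n$.*

Part (b) is a weak planar form of the recent constant-ratio theorems cited in the introduction. We include a short direct proof.

On the line, the offline solution is a sort, and the regret has an exact decomposition. Let $F$ be the distribution function of $\mu$ and let $Q(u)=\inf\{x:F(x)\ge u\}$. Give each candidate or position $X$ the *label*
$$U=F(X-)+\xi\,[F(X)-F(X-)],$$
where $\xi$ is an independent uniform tag. The labels are independent and uniform on $[0,1]$. Almost surely, $X=Q(U)$, and $X\le x$ if and only if $U\le F(x)$.

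We index time by the number $s$ of candidates still to be assigned, and write $\mathcal F_s$ for the information available before the next one arrives. For $u\in(0,1)$, let $K_s(u)$ be the number of vacant positions with label at most $u$. This is the remaining budget to the left of $u$. Put
$$R_s(u)=K_s(u)-\#\{\text{remaining candidates with label at most }u\}.$$

An assignment *crosses* $u$ if exactly one of its two labels is at most $u$. A leftward crossing lowers $R(u)$ by one, and a rightward crossing raises it by one. Other assignments leave it unchanged. Call a crossing *wasted* if it increases $|R(u)|$. Let $W(u)$ be the number of wasted crossings, with $W(0)=W(1)=0$.

**Proposition 1 (Crossing decomposition).** *If $d=1$, then every policy satisfies*
$$\operatorname{Reg}^\pi(n)=2\int_0^1\mathbb E[W(F(x))]\,dx.$$

*Proof.* Since $R_0(u)=0$, the number of crossings of $u$ is $|R_n(u)|+2W(u)$. The cost of any assignment is the integral over $x$ of its number of crossings of $F(x)$. Sorting by labels produces exactly $|R_n(u)|$ crossings at every $u$, so it is optimal. Subtracting and taking expectations proves the claim. ∎

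In higher dimensions we use a sufficient condition. It says that the regret is small if all but a few candidates can be placed cheaply.

**Proposition 2 (A sufficient condition).** *Let $m\in[n]$. Suppose an online rule assigns the first $n-m$ candidates at expected cost $L$. Then the rule can be completed, without knowledge of $\mu$, to a policy with regret at most*
$$2L+2\sum_{j\in[m]}\frac{V_j}{j}.$$
*The same bound holds for any law of the positions that is independent of the candidates, with $V_j$ still defined by $\mu$.*

*Proof.* Let $P$ be the set of $m$ positions left vacant. Denote the last $m$ candidates by $x_1,\dots,x_m$, made distinct by independent uniform tags. Let $S_i$ be the unordered set $\{x_1,\dots,x_i\}$, and let $P_i$ be the vacant set after $x_i$ is placed.

When $x_i$ arrives, set $j=\min\{i,m-i+1\}$. Let $A$ consist of $x_i$ and $j-1$ uniformly chosen members of $S_{i-1}$. Let $B$ be a uniformly chosen $j$-subset of $P_{i-1}$. Compute a cheapest matching of $A$ with $B$, by a rule that depends only on these two sets, and assign $x_i$ to its partner.

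We claim that, given $(P,S_i)$, the set $P_i$ is a uniformly random subset of $P$ of size $m-i$. Suppose this holds for $i-1$. Since $x_i$ is independent of the past, $P_{i-1}$ is uniform given $(P,S_i,x_i)$. By exchangeability, $x_i$ is therefore uniform in $S_i$ given $(P,S_i,P_{i-1})$. It is then uniform in $A$ when we also condition on $(A,B)$. Its partner is uniform in $B$, and hence, after averaging over $(A,B)$, uniform in $P_{i-1}$. This proves the claim.

The argument also shows that step $i$ has expected cost $\mathbb E\|A-B\|/j$. Here $B$ is a uniform $j$-subset of $P$, and $A$ is a sample of size $j$ from $\mu$, independent of $(P,B)$.

Match a fresh sample $S'$ of size $m$ optimally to $P$, and let $A'$ be the set of partners of $B$. Then $A'$ is a sample of size $j$ that is independent of $A$. Thus
$$\mathbb E\|A-B\|\le\mathbb E\|A-A'\|+\mathbb E\|A'-B\|\le V_j+\frac jm\,\mathbb E\|S_m-P\|.$$
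Each value of $j$ occurs at most twice, so the last $m$ steps cost at most $\mathbb E\|S_m-P\|+2\sum_{j\in[m]}V_j/j$. By the triangle inequality, $\mathbb E\|S_m-P\|$ exceeds the expected offline cost of the whole instance by at most $L$. Adding the cost $L$ of the first phase completes the proof. ∎

Taking $m=n$ and using (2) proves Theorem 1(i) for $d\ge3$.

**Remark 2 (The deterministic relaxation).** Replacing both samples by $n\mu$ gives a problem of value zero. The loss against this relaxation is at least $V_n$ for every policy. As in the multi-secretary problem, the smaller rates are visible only against the offline benchmark.

## 4. The Budget-Ratio (BR) policy on the line

A *neighbor policy* assigns each candidate either to the nearest vacant label on the left or to the nearest vacant label on the right. The BR policy is the following neighbor policy. When $s$ candidates remain and the arriving one has label $U$, it

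1. computes the budget ratio $K_s(U)/s$;
2. goes left if $U\le K_s(U)/s$, and goes right otherwise.

The ratio is $0$ when there is no vacancy on the left and $1$ when there is none on the right, so the policy is almost surely feasible.

**Theorem 2 (BR regret).** *Under the BR policy, for all $n$ and all $u\in(0,1)$,*
$$\mathbb E[W(u)]\le C\,[nu(1-u)]^{1/6}.$$
*Consequently, for every $F$,*
$$\operatorname{Reg}^{\rm br}(n)\le Cn^{1/6}\int_0^1[F(x)(1-F(x))]^{1/6}\,dx.$$

Together with $V_n\ge c_\mu\sqrt n$, this proves parts (i) and (iii) of Theorem 1 for $d=1$.

Fix $u$ and write
$$v=u(1-u),\qquad r_s=K_s(u)-su,\qquad \rho_s=r_s/s.$$
When $s$ candidates remain, let $a$ be the largest vacant label that is at most $u$, or $0$ if there is none. Let $b$ be the smallest vacant label above $u$, or $1$ if there is none. The *gap* is $G_s=b-a$.

Under the BR policy, the arriving candidate receives a label at most $u$ exactly when $U\le q_s$, where $q_s$ is the point of $[a,b]$ closest to $K_s(u)/s$. Since $u\in[a,b]$,
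$$q_s\text{ lies between }u\text{ and }u+\rho_s,\qquad |q_s-u|\le\min\{G_s,|\rho_s|\}.\tag{3}$$

We need two lemmas. The first holds for all neighbor policies and controls the early part of the horizon. The second says that the budget ratio, once away from $u$, is unlikely to return.

**Lemma 2 (Gaps).** *For every neighbor policy and every $s\in[n]$:*

*(a) $\mathbb P(G_s>zn/s^2)\le16e^{-z/32}$ for all $z\ge0$.*

*(b) For all $y\ge n/s$,*
$$\mathbb P(|r_s|\le y)\le\frac{Cy}{\sqrt{nv}},\qquad \mathbb E[G_s\mathbf 1(|r_s|\le y)]\le\frac n{s^2}\cdot\frac{Cy}{\sqrt{nv}}.$$

**Lemma 3 (Outward drift).** *Under the BR policy, if $1/v\le s\le s'\le n$ and $\rho_{s'}\ne0$, then*
$$\mathbb P\big(|\rho_s|\le\tfrac12|\rho_{s'}|\ \big|\ \mathcal F_{s'}\big)\le\frac{16(v+|\rho_{s'}|)}{s\rho_{s'}^2}.$$

### 4.1. Proof of Theorem 2

Let $w_s$ be the probability of a wasted crossing of $u$ when $s$ candidates remain. Let $B$ count the labels at most $u$ among the $s-1$ later candidates. It is binomial with parameters $(s-1,u)$, and it is independent of $\mathcal F_s$ and of the current label.

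By (3), a crossing has conditional probability at most $\min\{G_s,|r_s|/s\}$. A leftward crossing requires $r_s>0$ and is wasted only if $B\ge K_s(u)$. A rightward crossing requires $r_s<0$ and is wasted only if $B\le K_s(u)-1$. In both cases $|B-\mathbb EB|\ge|r_s|$. Hence
$$w_s\le\mathbb E\Big[\min\Big\{G_s,\frac{|r_s|}s\Big\}\,\mathbf 1\big(|B-\mathbb EB|\ge|r_s|\big)\Big].\tag{4}$$

Put $\sigma=\sqrt{sv}$. If $\sigma\ge1$, the fourth central moment of $B$ is at most $4\sigma^4$, so $\mathbb P(|B-\mathbb EB|\ge z\sigma)\le\min\{1,4z^{-4}\}$. With $\phi(z)=\min\{1,z^{-2}\}$, inequality (4) then gives
$$w_s\le4\,\mathbb E[G_s\,\phi(|r_s|/\sigma)]\qquad\text{and}\qquad w_s\le\frac{4\sigma}s\,\mathbb E[\phi(|r_s|/\sigma)].\tag{5}$$
Since $\phi(x)=\int_1^\infty2z^{-3}\mathbf 1(x\le z)\,dz$, any nonnegative random variables $T,Z$ satisfy
$$\mathbb E[T\mathbf 1(Z\le z)]\le Az\ \text{ for all }z\ge1\quad\Longrightarrow\quad\mathbb E[T\phi(Z)]\le2A.\tag{6}$$

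We split the horizon at $s_0=(n^2/v)^{1/3}$.

*The range $s\ge s_0$.* Here $\sigma\ge n/s\ge1$. Lemma 2(b), with $y=z\sigma$, and inequalities (5) and (6) give
$$w_s\le C\,\frac n{s^2}\sqrt{\frac sn}=C\sqrt n\,s^{-3/2}.\tag{7}$$

*The range $s<s_0$.* We show that
$$w_s\le Cv\,(sv)^{-3/4}.\tag{8}$$
If $sv<1$, then (4) gives $w_s\le\mathbb E|B-\mathbb EB|/s\le v(sv)^{-1/2}$, which implies (8).

Now suppose $sv\ge1$. Set $\tau=\sigma/s=\sqrt{v/s}$ and consider the earlier time
$$s'=\big\lfloor\sqrt n\,(s/v)^{1/4}\big\rfloor.$$
We have $s\le s'$ because $s<s_0$, and $s'\le n$ because $1/v\le s\le n$. Also $\tau s'\le n/s'$. Lemma 2(b) therefore gives, for $z\ge1$,
$$\mathbb P(|\rho_{s'}|\le z\tau)\le\frac{Czn}{s'\sqrt{nv}}\le Cz(sv)^{-1/4}.$$
By Lemma 3 and (6), for $z\ge1$,
$$\mathbb P(|\rho_s|\le z\tau)\le\mathbb P(|\rho_{s'}|\le2z\tau)+16\,\mathbb E[\phi(|\rho_{s'}|/\tau)]+\frac{16}{s\tau}\le Cz(sv)^{-1/4},$$
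where we used $1/(s\tau)=(sv)^{-1/2}$. Since $|\rho_s|/\tau=|r_s|/\sigma$, inequalities (5) and (6) yield (8).

Summing (7) and (8) over their ranges, we obtain
$$\mathbb E[W(u)]=\sum_{s\in[n]}w_s\le C\sqrt{n/s_0}+C(s_0v)^{1/4}\le C(nv)^{1/6}.$$
The regret bound follows from Proposition 1. ∎

## 5. The Curve policy in the plane

Let $\gamma:[0,1]\to[0,1]^2$ be the Hilbert curve. It is onto, it maps length measure to area measure, and it satisfies $|\gamma(a)-\gamma(b)|\le C\sqrt{|a-b|}$ (Sagan 1994). Put $\iota(x)=\min\gamma^{-1}(x)$. We order all points by $\iota$, breaking ties with independent uniform tags.

The Curve policy with parameter $m$ has two phases.

1. Each of the first $n-m$ candidates is assigned to a vacant position adjacent to it in this order, say the closer one.
2. The last $m$ candidates are assigned as in Proposition 2.

Neither phase uses $\mu$.

**Lemma 4 (The first phase).** *The expected cost $L(n,m)$ of the first phase satisfies*
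$$L(n,m)\le C\sqrt n\,\log(n/m).$$
*If $\mu$ is singular, then $L(n,\lceil\varepsilon n\rceil)=o(\sqrt n)$ for each fixed $\varepsilon\in(0,1)$.*

**Theorem 3 (Vanishing relative regret in the plane).** *Let $d=2$. For every $\mu$ and every $n\ge16$, the Curve policy with $m=\lceil n/\log n\rceil$ has regret at most $C\sqrt n\log\log n$. For every $\mu$ that is not a point mass, $\operatorname{Reg}^*(n)/V_n\to0$.*

*Proof.* Proposition 2, Lemma 4 and (2) bound the regret by
$$C\sqrt n\log(n/m)+C\sqrt{m\log2m}.$$
This proves the first statement. If $\mu$ is nonsingular, the second follows from Lemma 1(a).

Suppose $\mu$ is singular and not a point mass. Fix $\varepsilon\in(0,1/2)$ and take $m=\lceil\varepsilon n\rceil$. By (1) and Lemma 1(b),
$$V_m\log(n/m)\le\sum_{j=m}^n\frac{V_j}j\le9V_n+C\sqrt n.$$
Apply Lemma 1(b) again, this time at $m$. Proposition 2 and Lemma 4 then give
$$\operatorname{Reg}^*(n)\le o(\sqrt n)+\frac{C(V_n+\sqrt n)}{\log(n/m)}+C\sqrt m.$$
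Since $V_n\ge c_\mu\sqrt n$, it follows that $\limsup_n\operatorname{Reg}^*(n)/V_n\le C_\mu/\log(1/\varepsilon)$. Let $\varepsilon\to0$. ∎

## 6. The unavoidable regret of online policies

**Theorem 4 (Regret lower bounds).** *Let $\mu$ be nonsingular. For all large $n$, every online policy has regret at least $c_\mu n^{1/6}$ if $d=1$, and at least $c_\mu n^{1-1/d}$ if $d\ge2$.*

Together with (2), this completes the proof of Theorem 1.

### 6.1. Proof of Theorem 4 for $d=1$

Local shortages force crossings before their correct direction is known. We measure these crossings when about $n^{2/3}$ candidates remain.

The set where $0<F'(x)<\infty$ has positive $\mu$-measure, and $Q'(F(x))=1/F'(x)$ on this set. Hence there is a compact interval $J\subset(0,1)$ with $\int_JQ'(u)\,du>0$. The estimates below are uniform in $u$ on a fixed compact neighborhood of $J$ in $(0,1)$.

Set $\ell=n^{1/3}$, $h=1/\ell$ and $s=\lceil\ell^2\rceil$. Define
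$$H(u)=\#\{\text{position labels}\le u\}-\#\{\text{first }n-s\text{ candidate labels}\le u\},\qquad D(u)=H(u)-su,\tag{9}$$
and let $\psi(u)=H(u)-K_s(u)=R_n(u)-R_s(u)$. These functions are $\mathcal F_s$-measurable.

The number of crossings of $u$ is at least $|\psi(u)|+|R_n(u)-\psi(u)|$. Therefore $W(u)\ge|\psi(u)|$ whenever $R_n(u)\psi(u)\le0$.

Now $R_n(u)=D(u)-(B-su)$, where $B$ is binomial with parameters $(s,u)$ and independent of $\mathcal F_s$. If $|D(u)|\le5\ell$, the Berry–Esseen theorem shows that $R_n(u)$ takes each sign with conditional probability at least $c_\mu$. Thus
$$\mathbb E[W(u)]\ge c_\mu\,\mathbb E\big[|\psi(u)|\,\mathbf 1(|D(u)|\le5\ell)\big].\tag{10}$$

Consider the event
$$E_u=\{|D(u)|\le\ell,\ \ 3\ell\le D(u)-D(u+h)\le4\ell\}.$$
On $E_u$, both $|D(u)|$ and $|D(u+h)|$ are at most $5\ell$. Because $K_s$ is nondecreasing and $sh\le2\ell$, we also have on $E_u$ that
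$$|\psi(u)|+|\psi(u+h)|\ge H(u)-H(u+h)=D(u)-D(u+h)-sh\ge\ell.\tag{11}$$

The increment $D(u)-D(u+h)$ is centered, with variance asymptotic to $2\ell^2$. So, with probability at least $c$, it lies in $[3\ell,4\ell]$ and each of the two samples in (9) has at most $2nh$ labels in $(u,u+h]$.

Condition on two such counts. Then $D(u)$ is a shifted difference of independent binomials. Its variance has order $n$, and its mean is $u/(1-h)$ times the increment, hence $O(\ell)$. The Berry–Esseen error is at most $C_\mu n^{-1/2}$, so $\mathbb P(E_u)\ge c_\mu\ell/\sqrt n$.

Combining this with (10) and (11), we obtain for $u\in J$
$$\mathbb E[W(u)]+\mathbb E[W(u+h)]\ge c_\mu\ell^2/\sqrt n=c_\mu n^{1/6}.$$
On $(0,1)$, the image of length measure under $F$ is $dQ$, which dominates $Q'(u)\,du$. Proposition 1 therefore gives
$$\operatorname{Reg}^\pi(n)\ge c_\mu n^{1/6}\int_J\min\{Q'(u),Q'(u+h)\}\,du.$$
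By continuity of translation in $L^1$, the integral tends to $\int_JQ'(u)\,du>0$. ∎

### 6.2. Proof of Theorem 4 for $d\ge2$

We examine small isolated clusters of two candidates and two positions. A policy that matches inside a cluster may choose the wrong position for the first candidate. A policy that matches out of the cluster must guess the direction of the offline flow.

*Clusters.* Let $h=n^{-1/d}$, and fix the constants
$$\beta=20^{-d}/8,\qquad c_0=\beta^4/75,\qquad \delta=10^{-5}c_0.$$
With a point $z$ we associate five open balls:

- the *outer ball*, with center $z$ and radius $h$;
- the *core*, with center $z$ and radius $\delta h$;
- three *spots* of radius $\delta h/20$, centered at $z$ and at $z\pm(\delta h/2,0,\dots,0)$.

Choose $\theta>0$ so that the density of the absolutely continuous part of $\mu$ lies in $[\theta,2\theta]$ on a set of positive volume. Call $z$ *regular* if, for each of its five balls, the ratio of $\mu$-measure to volume lies in $[\theta/2,4\theta]$. By the Lebesgue differentiation theorem, the regular points have volume at least $c_\mu$ for large $n$. A maximal family of regular points with disjoint outer balls therefore has at least $c_\mu n$ members. Fix such a family.

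There is a *cluster* at a member $z$ if its core contains exactly two candidates and two positions, and its outer ball contains no other point. This has probability at least $c_\mu$. So the number $N$ of clusters satisfies $\mathbb EN\ge c_\mu n$.

*A dual bound.* Let $Z$ be the candidates minus the positions, after deleting all points in clusters. Choose measurably a 1-Lipschitz function $f^0_Z$ that attains $\|Z\|$, and put $f=(f^0_Z-f^0_{-Z})/2$. Then $f$ also attains $\|Z\|$, and it changes sign when $Z$ does.

The *slack* of assigning $x$ to $y$ is $|x-y|-f(x)+f(y)\ge0$. Each cluster can be matched internally at cost at most $4\delta h$. Hence the offline cost is at most $\|Z\|+4\delta hN$, and the policy's cost is at least its total slack plus $\|Z\|-4\delta hN$. It follows that
$$\operatorname{Reg}^\pi(n)\ge\mathbb E[\text{total slack}]-8\delta h\,\mathbb EN.\tag{12}$$

*The offline direction is uncertain.* Let $u_+$ and $u_-$ be the lexicographically first maximizer and minimizer of $f(z+hu)$ over unit vectors $u$. Put $\Gamma=(u_+-u_-)/2$. Then $|\Gamma|\le1$, and $\Gamma$ changes sign when $Z$ does.

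Call a cluster *early* if both its candidates arrive by time $n/2$. For large $n$, a cluster is early with conditional probability at least $1/5$. Until (14), we condition on an early cluster at $z$ and on the indices of its four points.

Under this conditioning, all points are independent. The four cluster points follow $\mu$ restricted to the core, and the others follow $\mu$ restricted to the complement of the outer ball. The vector $\Gamma$ depends only on these other points. It is symmetric in the $n-2$ other candidates, and it changes sign when they are exchanged with the $n-2$ other positions. In particular, $\mathbb E\Gamma=0$.

Let $\mathcal G$ be generated by the positions, the first $\lfloor n/2\rfloor$ candidates, and the policy's randomization. The projections $\mathbb E[\Gamma\mid\text{positions}]$ and $\mathbb E[\Gamma\mid\text{candidates}]$ are orthogonal and have the same second moment $\alpha$. Thus $\alpha\le1/2$.

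Given the positions, $\mathcal G$ reveals at most half of the other candidates. A disjoint block of equally many candidates explains the same amount of conditional variance, and the two centered projections are orthogonal. Therefore
$$\mathbb E\big|\mathbb E[\Gamma\mid\mathcal G]\big|^2\le\alpha+\tfrac12(1-\alpha)\le\tfrac34.$$
Call the cluster *uncertain* if $|\mathbb E[\Gamma\mid\mathcal G]|\le0.9$. By Markov's inequality this has probability at least $1/15$. It is independent of the locations of the four cluster points.

*Matching out of a cluster.* Call the cluster *open* if one of its candidates is assigned to a position $y$ outside it. Use the first such assignment to define $e=(y-z)/|y-z|$. Both openness and $e$ are $\mathcal G$-measurable.

In an open cluster, some position is eventually given to an outside candidate. Let $S$ be the sum of the slacks of that assignment and of the outgoing one, and put $\eta=S/h+4\delta$. Move their endpoints in the core to $z$, and follow the two resulting segments to the boundary of the outer ball. Since $f$ is 1-Lipschitz, we get
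$$f(z+hu_+)-f(z+he)\ge(2-\eta)h.$$
The same inequality holds with $u_-$ in place of $e$. Thus $|u_+-e|$ and $|u_+-u_-|$ are both at least $2-\eta$. By the parallelogram law, $|u_++e|$ and $|u_++u_-|$ are both at most $2\sqrt\eta$, so $|\Gamma+e|\le3\sqrt\eta$. For an open and uncertain cluster, Jensen's inequality now gives
$$\mathbb E[S\mid\mathcal G]\ge h\Big(\frac{(0.1)^2}9-4\delta\Big)\ge\frac h{1000}.\tag{13}$$

*Matching inside a cluster.* Call the cluster *trapped* if:

- one position lies in each side spot;
- the first candidate lies in the central spot; and
- the second candidate lies in the spot of the position given to the first, or in a fixed side spot if the first was assigned outside.

The first decision does not depend on the second candidate's location, and each spot has conditional probability at least $\beta$. So, given all other points and the randomization, the cluster is trapped with probability at least $\beta^4$.

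In a trapped cluster that is not open, the policy pays at least $1.3\delta h$, while the other internal matching costs at most $0.7\delta h$.

*Conclusion.* Let $N_1$ count the early clusters that are trapped and not open. Let $N_2$ count those that are uncertain and open. Every early cluster that is both uncertain and trapped is counted in one of these, so
$$\mathbb EN_1+\mathbb EN_2\ge c_0\,\mathbb EN.\tag{14}$$
Swapping partners in the clusters counted by $N_1$ shows that $\operatorname{Reg}^\pi(n)\ge0.6\,\delta h\,\mathbb EN_1$. Each assignment enters the sum $S$ of at most two clusters, so (12) and (13) give
$$\operatorname{Reg}^\pi(n)\ge\frac h{2000}\,\mathbb EN_2-8\delta h\,\mathbb EN.$$
By (14), at least one of $\mathbb EN_1$ and $\mathbb EN_2$ is at least $c_0\mathbb EN/2$. In either case, our choice of $\delta$ gives $\operatorname{Reg}^\pi(n)\ge ch\,\mathbb EN\ge c_\mu n^{1-1/d}$. ∎

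## 7. Concluding remarks

Regret can be much smaller than the fluctuations of the input even when there are as many resources as candidates. For assignment with distance costs, advance knowledge of the candidates saves a vanishing fraction of the cost on the line and in the plane. For nonsingular distributions in higher dimensions, it saves a positive fraction.

Our planar bounds differ by a factor $\log\log n$, which we have not been able to remove. The first phase of the Curve policy ignores the direction of the offline flow. Using that direction, as the BR policy does, may give regret $O(\sqrt n)$, but proving this seems to require finer information about optimal planar matchings. We also leave open whether $n^{1/6}$ is attainable on the line when $F$ is unknown, and how the rates change when positions outnumber candidates.

## Appendix. Proofs of auxiliary lemmas

Lemma 1 is proved last, because its second part uses Lemma 4.

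**Proof of Lemma 2.** Define $H$ and $D$ by (9), for the given $s$. A neighbor policy never jumps over a vacant position, so
$$H(a)=K_s(u)=H(b-).$$
Let
$$\Xi=\sup_{x\in[0,1]}\Big\{|D(x)-D(u)|-\frac s2|x-u|\Big\}.$$
Then $sG_s=D(a)-D(b-)\le2\Xi+sG_s/2$. Also $r_s=D(a)-s(u-a)=D(b-)+s(b-u)$. These relations give
$$G_s\le4\Xi/s,\qquad |r_s-D(u)|\le\Xi.\tag{15}$$

The process $D$ is the difference of two centered empirical counting processes. If $\Xi>z$, then one of eight quantities of the form
$$\sup_x\{\pm(N(x)-kx)-sx/4\}$$
exceeds $z/2$. Here $k\in\{n,n-s\}$, and $N(x)$ counts the points of a uniform sample of size $k$ within distance $x$ on a specified side of $u$.

Each of these events is monotone in the sample. Since $k$ is a median of the Poisson distribution with mean $k$, its probability is at most twice the corresponding probability for a Poisson process of rate $k$. For that process and $\lambda=s/(4n)$, the expression $\exp\{\pm\lambda(N(x)-kx)-k\lambda^2x\}$ is a supermartingale, and $k\lambda^2\le\lambda s/4$. The maximal inequality gives
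$$\mathbb P(\Xi>z)\le16e^{-sz/(8n)}.$$
With (15), this proves (a). It also gives $\mathbb E[\Xi^p]\le C(n/s)^p$ for $0\le p\le4$.

For (b), let $I=[u-v/2,u+v/2]$, and let $\Xi'\le\Xi$ be the supremum above restricted to $I$. If $\Xi<sv/8$, then $G_s<v/2$, so (15) holds with $\Xi'$ in place of $\Xi$. For $i\in\{0,1\}$, therefore,
$$\mathbb E[(sG_s)^i\mathbf 1(|r_s|\le y)]\le4\,\mathbb E[(\Xi')^i\mathbf 1(|D(u)|\le y+\Xi')]+4\,\mathbb E[\Xi^i\mathbf 1(\Xi\ge sv/8)].\tag{16}$$
The last term is at most
$$\frac{C\,\mathbb E[\Xi^{i+1/2}]}{\sqrt{sv}}\le\frac{C(n/s)^{i+1}}{\sqrt{nv}}.$$

For the first term, condition on all candidate labels and on the position labels in $I$. This determines $\Xi'$ and the number $N'$ of positions outside $I$. The number of positions to the left of $I$ is then binomial with $N'$ trials and a success probability $p$ satisfying $p(1-p)\ge v/4$. Every atom of this distribution is at most $C/\sqrt{(N'+1)v}$. Since $y\ge1$, the first term in (16) is at most
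$$C\,\mathbb E\Big[\frac{(\Xi')^i(y+\Xi')}{\sqrt{(N'+1)v}}\Big]\le\frac{C(n/s)^i\,y}{\sqrt{nv}}.$$
The last step uses Cauchy–Schwarz, the assumption $y\ge n/s$, and $\mathbb E[1/(N'+1)]\le2/n$. This proves (b). ∎

**Proof of Lemma 3.** Suppose $x=\rho_{s'}>0$; the negative case is symmetric. For $s<j\le s'$, let $I_j=K_j(u)-K_{j-1}(u)$. Given $\mathcal F_j$, this is a Bernoulli variable with mean $q_j$, and
$$\rho_{j-1}=\rho_j+\frac{u+\rho_j-q_j}{j-1}+\xi_j,\qquad \xi_j=\frac{q_j-I_j}{j-1}.$$
While $\rho_j\ge0$, the middle term is nonnegative by (3). Moreover, $\xi_j$ is conditionally centered, $|\xi_j|\le1/s\le v$, and its conditional variance is at most $(v+\rho_j)/(j-1)^2$.

Stop the process when it first falls to $x/2$ or below, or when $s$ candidates remain. The function $g(y)=(x-y)_+^2$ is nonincreasing and satisfies $g(y+\xi)\le g(y)+g'(y)\xi+\xi^2$. If $\rho_j\ge x+v$, then $g(\rho_{j-1})=g(\rho_j)=0$. Otherwise, before stopping, the conditional expected increase of $g$ is at most $(2v+x)/(j-1)^2$.

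The expected value of $g$ at stopping is thus at most $2(2v+x)/s$. On the event in the lemma, that value is at least $x^2/4$. Markov's inequality completes the proof. ∎

**Proof of Lemma 4.** Let $Q$ now be the quantile function of $\iota(X_1)$, extended by $0$ to the left of $0$ and by $1$ to the right of $1$. Label the points using the distribution of $\iota(X_1)$. A point with label $U$ is located at $\gamma(Q(U))$, and the first phase is a neighbor policy for these labels. Define
$$\omega(h)=\int_0^1\sqrt{Q(u+h)-Q(u-h)}\,du.$$
By Cauchy–Schwarz, $\omega(h)\le\sqrt{2h}$.

The arriving label is uniform and independent of the past. By Lemma 2(a) and the Hölder property of $\gamma$, the step with $s$ candidates remaining has expected cost at most
$$C\sum_{j\ge1}e^{-j/32}\,\omega(jn/s^2)\le C\sqrt n/s.\tag{17}$$
Summing over $m<s\le n$ gives the first claim.

If $\mu$ is singular, so is the law of $\iota(X_1)$, because $\gamma$ preserves measure. Given $\eta>0$, choose finitely many disjoint intervals, say $k$, with total length at most $\eta$ and total probability at least $1-\eta$. Their preimages under $Q$ are intervals.

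Call $u$ good if $[u-h,u+h]$ lies in one of these preimages. The integral of $Q(u+h)-Q(u-h)$ over good $u$ is at most $2h\eta$. The other $u$ have measure at most $\eta+2kh$. Cauchy–Schwarz gives
$$\omega(h)\le\sqrt{2h\eta}+\sqrt{2h(\eta+2kh)}.$$
Hence $\omega(h)=o(\sqrt h)$ as $h\to0$. By (17) and dominated convergence,
$$L(n,\lceil\varepsilon n\rceil)\le Cn\sum_{j\ge1}e^{-j/32}\,\omega\Big(\frac j{\varepsilon^2n}\Big)=o(\sqrt n).\qquad∎$$

**Proof of Lemma 1(a).** Write $V_n(\lambda)$ for the offline cost under a distribution $\lambda$. If $\mu\ge\alpha\lambda$, then
$$V_n(\mu)\ge\alpha^2V_n(\lambda).\tag{18}$$
Indeed, each pair $(X_i,Y_i)$ can be drawn from $\lambda\otimes\lambda$ with probability $\alpha^2$, and otherwise from a symmetric law. Pairs of the second kind contribute mean zero to $\sum_i(\delta_{X_i}-\delta_{Y_i})$. Jensen's inequality gives $V_n(\mu)\ge\mathbb E[V_N(\lambda)]$, where $N$ is binomial with parameters $(n,\alpha^2)$. Now (1) gives (18).

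Choose $\theta>0$ and a set $E\subset[0,1]^2$ of positive area on which $\mu$ dominates $\theta$ times area measure. A uniformly random translation of $E$ by a vector in $[-1,1]^2$ covers each point of the square with probability $\operatorname{area}(E)/4$. So, for any $\eta>0$, we can partition the square into $E_0,\dots,E_k$, where $E_0$ has area at most $\eta$ and every other $E_i$ has positive area and lies in a translate of $E$.

Let $\lambda_i$ be uniform on $E_i$. By (18) and translation invariance, $V_n(\lambda_i)\le C_{\mu,\eta}V_n(\mu)$ for $i\ge1$.

Take two uniform samples of size $n$ in the square. In each $E_i$, discard the last points of the larger sample until the counts agree, and match the rest optimally. The expected number of discarded points is at most $C(k+1)\sqrt n$, and these can be matched arbitrarily. Using (2) on $E_0$, and the lower bound of Ajtai et al. (1984), we obtain
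$$c\sqrt{n\log n}\le C_{\mu,\eta}V_n(\mu)+C\sqrt{\eta n\log2n}+C(k+1)\sqrt n.$$
A sufficiently small fixed $\eta$ gives the claim. ∎

**Proof of Lemma 1(b).** Fix $j\ge1$, and put $\Delta_j=V_{j+1}-V_j$. Define
$$Z=\sum_{i\in[j]}(\delta_{X_i}-\delta_{Y_i}),\qquad p(x,y)=\|Z+\delta_x-\delta_y\|-\|Z\|.$$

The convex function $t\mapsto\|Z+t(\delta_x-\delta_y)\|$ is affine on $[0,1]$. To see this, view the norm as a minimum-cost flow, with $t$ the flow on an extra arc of capacity one. By integrality of network flows, an optimal flow at $t$ is a mixture of flows with $t=0$ and $t=1$. Hence $p(x,y)$ equals the right derivative at zero:
$$p(x,y)=\max\{f(x)-f(y):f\text{ is 1-Lipschitz and attains }\|Z\|\}.$$
It follows that $\bar p(x,y)=p(x,y)+p(y,x)$ is a pseudometric bounded by $2|x-y|$, and that $\|Z\|\le\sum_ip(X_i,Y_i)$. Since $\mathbb E[p(Y_i,X_i)]=-\Delta_{j-1}$,
$$V_j\le j\Delta_{j-1}+\mathbb E\sum_{i\in[j]}\bar p(X_i,Y_i).$$

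Take fresh independent points $O,O_1,\dots,O_{2j}$ from $\mu$. Then $\mathbb E[\bar p(O_l,O)]=2\Delta_j$. By Lemma 4 with $(n,m)=(2j,j)$, the points $X_1,\dots,X_j$ can be matched to distinct points among the $O_l$ at expected cost at most $C\sqrt j$. Therefore
$$\mathbb E\sum_{i\in[j]}\bar p(X_i,O)\le4j\Delta_j+C\sqrt j,$$
and the same bound holds for the $Y_i$. The triangle inequality for $\bar p$ gives
$$\frac{V_j}j\le\Delta_{j-1}+8\Delta_j+\frac C{\sqrt j}.$$
Summing over $j\in[n]$ and using $V_{n+1}\le V_n+\sqrt2$ proves the claim. ∎
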